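\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GLt}{\widetilde{\operatorname{GL}}}
\newcommand{\SLt}{\widetilde{\operatorname{SL}}}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\nb}{\overline{n}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Metaplectic Vorono\"i summation]{Vorono\"i summation on the metaplectic group by Fourier inversion}
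\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the adelic Vorono\"i formula of Assing and Corbett for the double cover of $\GL_2$. The local Bessel transforms, previously taken from three separate theories, come from a single Fourier inversion which is valid at every place and for every smooth vector. The same idea gives the classical formula for half-integral weight without adelisation.
\end{abstract}

\maketitle

\section{Introduction}

A Vorono\"i formula trades an additively twisted sum of Fourier coefficients for a dual sum, in which the test function has undergone a Bessel transform. The history of such identities is told in \cite{MS}, and their adelic form for $\GL_n$ is due to Ichino--Templier \cite{IT}. In half-integral weight there is a formula of Duke--Iwaniec \cite{DI} for holomorphic forms; for Maa\ss\ forms see, for instance, Balkanova--Frolenkov \cite{BF}. A general formula, covering every genuine cuspidal representation of $\GLt_2(\A)$, is the main theorem of Assing--Corbett \cite[Theorem 4.2]{AC}.

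Our purpose is to give that theorem a simpler proof. It is restated as Theorem \ref{thm:adelic}, and has the shape
\[
\sum_{\xi\in F^\times}\psi(\xi\zeta)\,W_\phi^{\mu^\xi}(a(\xi))=\sum_{\xi\in F^\times}\prod_v T_v(\mu,\xi),
\]
where $T_v$ is a Bessel transform of the local Whittaker function whenever $v$ is archimedean or $\phi_v$ is not spherical. The proof occupies \S\S\ref{sec:not}--\ref{sec:main}. In \S\ref{sec:classical}, which is independent of those sections, we treat the classical formula as well.

\subsection{Earlier approaches to the local transforms}

The substance of the theorem is a local \emph{kernel formula}, which expresses the action of the Weyl element $w$ as an integral operator. In \cite{AC} this is quoted from three sources: \cite[\S 8]{BM1} over $p$-adic fields, \cite[Theorem 13.2]{BM2} over $\R$, and \cite{Qi} over $\C$. The archimedean results start from the classification of representations and involve a good deal of analysis of special functions; the available proofs for $\GL_2$ are compared in \cite[\S 4]{CQ}. Moreover, the first two results are quoted only for Whittaker functions whose restrictions to the torus are Schwartz functions on $F^\times$, whereas the theorem is stated without this restriction.

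We prove the kernel formula over all local fields at once, with no restriction on the vector. No classification, Kirillov model, gamma factor or special function is involved. Apart from the uniqueness and factorisation of Whittaker functionals, which are needed to state the theorem, we use only some general facts: cusp forms are bounded, Jacquet modules are finite-dimensional, Casimir elements act by scalars, and matrix coefficients vanish at infinity.

\subsection{Fourier inversion as a source of Bessel transforms}

Let $W$ be a local Whittaker function and put $h(x)=W(a(\xi)wn(x))$. Formally, $\widehat h(y)$ is a Whittaker functional of $W$. By uniqueness it is a multiple of a Whittaker function at $a(y)$, and then $h(0)=\int\widehat h(y)\,dy$ is the kernel formula. When $F$ is $p$-adic and $h$ has compact support this is a known argument, going back to Soudry \cite{So}; see also \cite{BM1} and \cite[\S 4]{Ch}.

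In general $h$ is not integrable. Our observation is that $\widehat h$ is integrable nonetheless, for the same reason at every place. Cut $h$ into dyadic pieces and rescale each piece to unit size. One Bruhat identity (Lemma \ref{lem:bruhat}) shows that the rescaled pieces tend to zero geometrically in $C_c^\infty(F)$, and rescaling does not change the $L^1$-norm of a Fourier transform. The same identity evaluates $T_v$ at the spherical places, signs included. The global step is the usual comparison of two Fourier expansions, as in \cite{IT,AC}.

\section{Notation and the Metaplectic Cover}\label{sec:not}

In this section and the next, $F$ is a local field of characteristic $0$, with module $\abs{\,\cdot\,}$ and quadratic Hilbert symbol $[\cdot,\cdot]$. If $F$ is non-archimedean, `smooth' means locally constant. Fix a non-trivial unitary character $\psi$ of $F$, let $dx$ be the self-dual measure, and put $\widehat f(y)=\int_Ff(x)\psi(-xy)\,dx$.

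\subsection{Generators and relations}

As in \cite[\S 2.1]{AC}, the group $\GLt_2(F)$ consists of pairs $(g,\pm1)$, multiplied by means of the cocycle
\[
\beta(g_1,g_2)=\left[\frac{\ell(g_1g_2)}{\ell(g_1)},\frac{\ell(g_1g_2)}{\ell(g_2)}\det g_1\right]\sigma(g_1)\sigma(g_2)\sigma(g_1g_2).
\]
Here $\ell(g)$ is the first non-zero entry in the bottom row of $g$, and $\sigma(g)$ is a sign which equals $1$ if that row contains a zero. We write $g^*=(g,1)$ and
\[
n(x)=\smat1x01^*,\qquad a(y)=\smat y001^*,\qquad z(y)=\smat y00y^*,\qquad w=\smat01{-1}0^*.
\]
Substitution in $\beta$ shows that $n$ and $a$ are homomorphisms and that
\begin{equation}\label{eq:rel}
\begin{aligned}
a(y)n(x)&=n(xy)a(y), & w\,a(y)&=z(y)a(y^{-1})w,\\
z(y)z(y')&=[y,y']\,z(yy'),\qquad & g\,z(y)&=[y,\det g]\,z(y)g.
\end{aligned}
\end{equation}
We shall not need the cocycle again. Let $\Zt=\{\pm z(y)\}$. For a genuine character $\mu$ of $\Zt$, write $\mu(y)=\mu(z(y))$ and $\mu^\xi(y)=[\xi,y]\mu(y)$. By \eqref{eq:rel},
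\begin{equation}\label{eq:mu}
\mu(y^{-1})=[y,-1]\,\mu(y)^{-1}.
\end{equation}

\subsection{A Bruhat identity}

Put $\nb(x)=wn(-x)w^{-1}$. This lies over $\smat10x1$, and \eqref{eq:rel} gives $\nb(x)a(y)=a(y)\nb(xy)$. For $x\neq0$ put
\[
m(x)=n(1/x)\,w\,n(x)\,\nb(-1/x).
\]
This depends smoothly on $x$, and multiplying out the matrices gives $m(x)=\pm z(-x)a(x^{-2})$. In particular $m(x)a(y)=[y,-x]\,a(y)m(x)$.

\begin{lemma}\label{lem:bruhat}
For $x,s\in F^\times$ we have
\[
w\,n(x/s)=[s,-x]\;n(-s/x)\,z(s^{-1})\,a(s^2)\,m(x)\,\nb(s/x).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:rel} and the definition of $m(x)$, the left side is
\[
w\,a(s^{-1})n(x)a(s)=z(s^{-1})a(s)\cdot n(-1/x)m(x)\nb(1/x)\cdot a(s).
\]
Move the $n$-factor to the far left, and the last $a(s)$ past $\nb(1/x)$ and $m(x)$.
\end{proof}

\section{Whittaker Functions and Bessel Transforms}\label{sec:local}

\subsection{Whittaker functionals}

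Let $\pi$ be an infinite-dimensional, irreducible, admissible, genuine, unitary representation of $\GLt_2(F)$, and let $V$ be its space of smooth vectors. For archimedean $F$ this is a Fr\'echet space. Otherwise all linear forms and seminorms on $V$ count as continuous. Let $\Omega(\omega_\pi)$ be the finite set of characters of $\Zt$ extending the central character $\omega_\pi$.

A $(\psi,\mu)$-functional is a continuous linear form $l$ on $V$ with
\[
l(\pi(z(y)n(x))u)=\mu(y)\psi(x)\,l(u).
\]
For each $\mu\in\Omega(\omega_\pi)$ these form a space of dimension at most one; see \cite{GHP} and \cite[\S 3]{GP}. Let $l^\mu$ span it, and put $W_u^\mu(g)=l^\mu(\pi(g)u)$.

For the rest of this section we fix $\nu\in\Omega(\omega_\pi)$, abbreviate $W_u=W_u^\nu$, and assume that
\begin{equation}\label{eq:bounded}
W_u\text{ is bounded for every }u\in V.
\end{equation}
In the application this holds because cusp forms are bounded. By the Banach--Steinhaus theorem, $u\mapsto\sup_g\abs{W_u(g)}$ is then a continuous seminorm.

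\subsection{Decay along the torus}

Let $t$ be the square of a uniformiser if $F$ is non-archimedean, and let $t=e^{-1}$ otherwise. Thus $t$ is a square and $\abs t<1$. The next estimate is of a standard kind; compare \cite[\S 2]{CQ}. For completeness we prove it, by combining Margulis' thickening trick with the usual argument on exponents.

\begin{lemma}\label{lem:decay}
There are $0<r<1$ and a continuous seminorm $p$ on $V$ such that $\abs{W_u(a(t^k))}\le r^kp(u)$ for all $u\in V$ and $k\ge0$.
\end{lemma}

\begin{proof}
Write $c_k(u)=W_u(a(t^k))$.

\emph{Step 1: $c_k(u)\to0$.} The Howe--Moore theorem \cite{HM} says that the matrix coefficients of a unitary representation of $\SL_2(F)$ without invariant vectors vanish at infinity. It applies to $\pi\otimes\overline\pi$. Indeed, an invariant vector would yield a finite-dimensional $\SLt_2(F)$-stable subspace of $\pi$, which is impossible because $\SLt_2(F)$ and the centre generate a subgroup of finite index. Hence the matrix coefficients of $\pi$ tend to $0$ along $a(t^k)$.

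An element near $1$ has the form $g=n(x)\,d\,\nb(x')$, with all factors near $1$ and $d$ lying over a diagonal matrix. Since $g\,a(t^k)=n(x)\,a(t^k)\,d\,\nb(t^kx')$, we have $W_u(g\,a(t^k))\to c_k(u)$ as $g\to1$, uniformly in $k$. So $c_k(u)$ is a uniform limit of sequences $l^\nu(\pi(\varphi)\pi(a(t^k))u)$, where $\varphi$ is a smooth probability density supported near $1$. These are matrix coefficients, since $l^\nu\circ\pi(\varphi)$ is bounded for the Hilbert norm. Thus $c_k(u)\to0$.

\emph{Step 2: there is a polynomial $P\ne0$ with $c_k\big(P(\pi(a(t)))u\big)=O_u(e^{-k})$ for all $u$.} If $F$ is non-archimedean, let $V_0$ be the span of the vectors $\pi(n(x))u-u$. On each of these $c_k$ vanishes for large $k$. The Jacquet module $V/V_0$ is finite-dimensional \cite[\S I.2]{KP}, and we take for $P$ the characteristic polynomial of $a(t)$ on it.

If $F$ is archimedean, let $V_0$ be the span of the $\pi(X)u$ with $X$ in the Lie algebra of $n(F)$. As $c_k(\pi(X)u)=d\psi(X)\,t^kc_k(u)$, we have $c_k=O(e^{-k})$ on $V_0$. The complexification of $\mathfrak{sl}_2(F)$ has one or two simple factors. In each, the Casimir element $H^2-2H+4XY$ acts by a scalar, so $H$ satisfies a quadratic equation on $V/V_0$. Hence $A=\operatorname{diag}(-1,0)$ is annihilated on $V/V_0$ by some polynomial $\prod_i(T-\lambda_i)$. We take $P=\prod_i(T-e^{\lambda_i})$, noting that
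\[
\pi(a(t))-e^\lambda=(\pi(A)-\lambda)\int_0^1e^{\lambda(1-\theta)}\pi(a(e^{-\theta}))\,d\theta.
\]

\emph{Step 3.} Choose $r\in(e^{-1},1)$ so that each root $\lambda$ of $P$ has $\abs\lambda<r$ or $\abs\lambda\ge1$. If $c_k\to0$ and $d_k=c_{k+1}-\lambda c_k$ is $O(r^k)$, then $c_k=O(r^k)$, because in the two cases
\[
c_k=\lambda^kc_0+\sum_{i<k}\lambda^{k-1-i}d_i,\qquad\text{respectively}\qquad c_k=-\sum_{i\ge k}\lambda^{k-1-i}d_i.
\]
Removing the linear factors of $P$ one at a time gives $c_k(u)=O_u(r^k)$. By Banach--Steinhaus, $p(u)=\sup_kr^{-k}\abs{c_k(u)}$ is continuous.
\end{proof}

\subsection{The Bessel transform over an arbitrary local field}

Fix $\rho\in C_c^\infty(F)$ equal to $1$ near $0$. For $\xi\in F^\times$ and $u\in V$ put
\[
h_{\xi,u}(x)=W_u(a(\xi)\,w\,n(x)).
\]

\begin{lemma}\label{lem:wiener}
Let $h=h_{\xi,u}$. The limit
\begin{equation}\label{eq:hhat}
\widehat h(y)=\lim_{K\to\infty}\int_F\rho(t^Kx)h(x)\psi(-xy)\,dx
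\end{equation}
exists for $y\neq0$. It is continuous on $F^\times$ and integrable on $F$, and
\begin{equation}\label{eq:inversion}
h(x)=\int_F\widehat h(y)\psi(xy)\,dy\qquad(x\in F).
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta(x)=\rho(x)-\rho(x/t)$, which lies in $C_c^\infty(F^\times)$. Put $h_0=\rho h$, and $h_k(x)=\eta(x)h(x/t^k)$ for $k\ge1$. Then
\[
\rho(t^Kx)h(x)=\sum_{k=0}^Kh_k(t^kx).
\]
Lemma \ref{lem:bruhat}, applied with the square $s=t^k$, gives
\[
h_k(x)=\nu(t^{-k})\,W_{u(x,t^k)}(a(t^{2k}))\qquad(k\ge1),
\]
where
\[
u(x,s)=\eta(x)\,\psi(-\xi s/x)\,\pi\big(a(\xi)m(x)\nb(s/x)\big)u.
\]
The $V$-valued function $u(x,s)$ is smooth on all of $F\times F$, including $s=0$, and is supported in $x\in\operatorname{supp}\eta$. By Lemma \ref{lem:decay}, the functions $r^{-2k}h_k$ therefore form a bounded subset of $C_c^\infty(F)$. That is, they are uniformly bounded, have a common compact support, and either have uniformly bounded derivatives of each order or, for non-archimedean $F$, are invariant under a common open subgroup. Consequently
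\[
\widehat{h_k}(y)\ll r^{2k}(1+\abs y)^{-2}.
\]
The Fourier transform of $h_k(t^kx)$ is $\abs t^{-k}\widehat{h_k}(y/t^k)$. This is $O(r^{2k}/\abs y)$ pointwise and $O(r^{2k})$ in $L^1(F)$. So the sum of these transforms converges locally uniformly on $F^\times$ and in $L^1(F)$. Fourier inversion, term by term, gives \eqref{eq:inversion}.
\end{proof}

A continuous integrable function on $F^\times$ is determined by \eqref{eq:inversion}. Hence $\widehat h$ is independent of $\rho$ and obeys the usual rules for translations and dilations.

Replacing $u$ by $\pi(z(y)n(x'))u$ turns $h_{\xi,u}(x)$ into $\nu^\xi(y)h_{\xi,u}(x+x')$. Therefore $u\mapsto\widehat h_{\xi,u}(1)$ is a $(\psi,\nu^\xi)$-functional; it is continuous by \eqref{eq:hhat} and Banach--Steinhaus. By uniqueness we may define the \emph{Bessel functions} of $\pi$ by
\begin{equation}\label{eq:j}
\widehat h_{\xi,u}(1)=\sum_{\mu'\in\Omega(\omega_\pi)}j_\pi^{\nu,\mu'}(\xi)\,l^{\mu'}(u),
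\end{equation}
where $j_\pi^{\nu,\mu'}(\xi)=0$ unless $\mu'=\nu^\xi$ and $l^{\mu'}\neq0$.

\begin{prop}[Kernel formula]\label{prop:kernel}
For every $u\in V$ and $\xi\in F^\times$,
\begin{equation}\label{eq:kernel}
W_u^\nu(a(\xi)w)=\sum_{\mu'\in\Omega(\omega_\pi)}\int_{F^\times}\nu^\xi(y^{-1})\,j_\pi^{\nu,\mu'}(\xi y)\,W_u^{\mu'}(a(y))\,\frac{dy}{\abs y},
\end{equation}
and the integrals converge absolutely.
\end{prop}

\begin{proof}
By \eqref{eq:rel} we have $a(\xi)wn(x)=[\xi,y]\,z(y^{-1})\,a(\xi y)\,w\,n(xy)\,a(y)$. Thus $h_{\xi,u}(x)=\nu^\xi(y^{-1})\,h_{\xi y,\pi(a(y))u}(xy)$, and so
\[
\widehat h_{\xi,u}(y)=\nu^\xi(y^{-1})\,\abs y^{-1}\,\widehat h_{\xi y,\pi(a(y))u}(1).
\]
Insert \eqref{eq:j} and take $x=0$ in \eqref{eq:inversion}. For each $y$ at most one $\mu'$ contributes, so each integral converges absolutely.
\end{proof}

\begin{rem}\label{rem:same}
These are the Bessel functions of \cite{AC}. For non-archimedean $F$, take $\rho$ to be the characteristic function of the integers; then \eqref{eq:j} is the definition by a stable integral in \cite[\S 3.3]{AC}. For archimedean $F$ they enter \cite{AC} as kernels for which \eqref{eq:kernel} holds on vectors that are Schwartz on the torus, and this property determines them. Indeed, for $f\in C_c^\infty(F^\times)$, replacing $u$ by $\int\widehat f(x)\pi(n(x))u\,dx$ multiplies every $W_u^{\mu'}(a(y))$ by $f(y)$. So the sum over $\mu'$ of the integrands in \eqref{eq:kernel} is determined for every $u$, and the non-zero $l^{\mu'}$ are linearly independent.
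\end{rem}

\section{The adelic theorem}\label{sec:main}

Now let $F$ be a number field, $\psi=\otimes_v\psi_v$ a non-trivial character of $\A/F$, and $\pi=\otimes_v\pi_v$ a genuine cuspidal automorphic representation of $\GLt_2(\A)$. We take $\pi$ unitary. This loses nothing, as a twist by $\abs{\det}^s$ multiplies the $\xi$-th terms below by $\prod_v\abs\xi_v^s=1$. The notation of \S\ref{sec:not} extends place by place, and automorphic forms are left invariant under $w$, $n(F)$, $a(F^\times)$ and $z(F^\times)$.

Let $\Omega(\omega_\pi)$ be the set of characters of $\Zt(\A)$ which extend $\omega_\pi$ and are trivial on $z(F^\times)$. Give the compact groups $\A/F$ and $C=\A^\times/F^\times(\A^\times)^2$ volume one. For a smooth vector $\phi$ of $\pi$ and $\mu\in\Omega(\omega_\pi)$, put
\[
\phi_\mu(g)=\int_C\phi(z(y)g)\mu(y)^{-1}\,dy,\qquad W_\phi^\mu(g)=\int_{\A/F}\phi_\mu(n(x)g)\psi(-x)\,dx.
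\]
By local uniqueness, for each $\mu$ there are local $(\psi_v,\mu_v)$-functionals whose Whittaker functions satisfy $W_\phi^\mu=\prod_vW_{\phi_v}^{\mu_v}$ for all pure tensors $\phi=\otimes_v\phi_v$. If $W^\mu$ vanishes on $\pi$ we take them to be zero. Below, a superscript $\mu_v^\xi$ refers to this factorisation of $W^{\mu^\xi}$. The normalisation of $l^{\mu'}$ is immaterial, since it cancels in the product $j^{\nu,\mu'}W^{\mu'}$.

\begin{theorem}[{\cite[Theorem 4.2]{AC}}]\label{thm:adelic}
Let $\phi=\otimes_v\phi_v$ be a smooth pure tensor in $\pi$ and let $\zeta\in\A$. Let $S_\phi$ consist of the archimedean places and the finite places at which $\phi_v$ is not fixed by $\GL_2(\mathfrak o_v)^*$. Let $S_\zeta$ consist of the $v\notin S_\phi$ with $\abs{\zeta_v}_v>1$. Then for every $\mu\in\Omega(\omega_\pi)$,
\begin{equation}\label{eq:main}
\sum_{\xi\in F^\times}\psi(\xi\zeta)\,W_\phi^{\mu^\xi}(a(\xi))=\sum_{\xi\in F^\times}\prod_vT_v(\mu,\xi),
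\end{equation}
where $T_v(\mu,\xi)$ equals
\begin{align*}
&W_{\phi_v}^{\mu_v^\xi}(a(\xi))&&\text{if }v\notin S_\phi\cup S_\zeta,\\
&[\zeta_v,-1]\,\mu_v(\zeta_v)\,\psi_v(-\xi\zeta_v^{-1})\,W_{\phi_v}^{\mu_v^\xi}(a(\xi\zeta_v^{-2}))&&\text{if }v\in S_\zeta,\\
&\sum_{\mu'\in\Omega(\omega_{\pi_v})}\int_{F_v^\times}\psi_v(y\zeta_v)\,W_{\phi_v}^{\mu'}(a(y))\,j_{\pi_v}^{\mu_v^\xi,\mu'}(\xi y)\,\frac{[y,-1]}{\mu_v(y)}\,\frac{dy}{\abs y_v}&&\text{if }v\in S_\phi.
\end{align*}
The integrals and the sums over $\xi$ converge absolutely. For all but finitely many $\mu$, every term on both sides of \eqref{eq:main} is zero.
\end{theorem}

The formula of \cite{AC} is the sum of \eqref{eq:main} over $\mu$. In comparing the two, note that $dy/\abs y_v$ is written there as $d^\times y$ divided, at finite places, by the local zeta value at $1$, and that $\psi(\xi\zeta)$ is misprinted as $\psi(\delta\zeta)$. We have also made explicit that the central integral is taken modulo $F^\times$. The assumptions of \cite{AC} that $\psi$ is unramified and that $\phi$ is right $n(\widehat{\mathfrak o})$-invariant are not needed.

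\begin{proof}
The smooth function $x\mapsto\phi_\mu(n(x)g)$ on $\A/F$ has an absolutely convergent Fourier series, whose constant term vanishes by cuspidality. By \eqref{eq:rel},
\[
\phi(z(y)n(x)g)=\phi(a(\xi)z(y)n(x)g)=[\xi,y]\,\phi(z(y)n(\xi x)a(\xi)g),
\]
so the coefficient of $\psi(\xi x)$ is $W_\phi^{\mu^\xi}(a(\xi)g)$. As $w$ commutes with $\Zt(\A)$, we have $\phi_\mu(n(\zeta))=\phi_\mu(wn(\zeta))$. Expanding both sides gives
\[
\sum_{\xi\in F^\times}\psi(\xi\zeta)\,W_\phi^{\mu^\xi}(a(\xi))=\sum_{\xi\in F^\times}\prod_vW_{\phi_v}^{\mu_v^\xi}(a(\xi)\,w\,n(\zeta_v)).
\]
We claim that the factor at $v$ is $T_v(\mu,\xi)$. We may assume that $W^{\mu^\xi}$ does not vanish on $\pi$.

If $v\notin S_\phi\cup S_\zeta$, then $wn(\zeta_v)$ fixes $\phi_v$ and the claim is clear.

If $v\in S_\zeta$, then Lemma \ref{lem:bruhat} with $x=1$ and $s=\zeta_v^{-1}$ gives
\[
a(\xi)wn(\zeta_v)=[\zeta_v,-\xi]\;n(-\xi\zeta_v^{-1})\,z(\zeta_v)\,a(\xi\zeta_v^{-2})\cdot m(1)\,\nb(\zeta_v^{-1}).
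\]
The last two factors are words in $w^{\pm1}$ and $n(\mathfrak o_v)$, so they fix $\phi_v$. The claim follows since $[\zeta_v,-\xi]\mu_v^\xi(\zeta_v)=[\zeta_v,-1]\mu_v(\zeta_v)$.

If $v\in S_\phi$, the local functional has the form $u\mapsto W_{u\otimes u'}^{\mu^\xi}(1)$ for a fixed vector $u'$ away from $v$. Smooth vectors of $\pi$ are bounded functions \cite[\S I.2]{MW}, so \eqref{eq:bounded} holds. Also $\pi_v$ is infinite-dimensional, being generic. Apply Proposition \ref{prop:kernel} with $\nu=\mu_v^\xi$ and $u=\pi_v(n(\zeta_v))\phi_v$. Then $\nu^\xi=\mu_v$ and $W_u^{\mu'}(a(y))=\psi_v(y\zeta_v)W_{\phi_v}^{\mu'}(a(y))$, and the claim follows from \eqref{eq:mu}.

Finally, if $\det g=1$ then $\phi(z(y)g)=\phi(gz(y))$. This is invariant under an open subgroup of the finite ideles which is independent of $g$, and whose image in $C$ has finite index. So all but finitely many $\phi_\mu$ vanish on $\SLt_2(\A)$, and then so do the Fourier coefficients appearing in \eqref{eq:main}.
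\end{proof}

\section{The classical formula}\label{sec:classical}

The classical formula \cite[Theorem 5.9]{AC} can also be proved by taking a Fourier transform along a horizontal line. This avoids adelisation and produces the kernel in closed form. For related classical arguments see \cite{DI} and \cite[\S 4]{MS}. The notation of this section is independent of the previous ones; we write $e(x)=e^{2\pi ix}$ and take $\psi=e$.

\subsection{Fourier expansions}

Let $f$ be a cusp form of weight $\kappa=k+\frac12$, of any level and character, with Laplace eigenvalue $\frac14-\tau^2$. We use the normalisation of \cite[Definition 5.1]{AC}, in which $\abs f$ is invariant. Let $a\in\Z$ and $b\geq1$ be coprime, put $\bb=a/b$, and choose $\gamma=\smat a*b{\overline a}\in\SL_2(\Z)$. With principal arguments, set
\[
f_\bb(z)=e^{-i\kappa\arg(bz+\overline a)}f(\gamma z),
\]
and let $\delta>0$ be a period of $f_\bb$. For $z=x+iy$ we have
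\[
f(z)=\sum_{n\ne0}a_f(n)\mathcal W(ny)e(nx),\qquad f_\bb(z)=\sum_{n\ne0}a_f(n;\bb)\mathcal W(ny/\delta)e(nx/\delta),
\]
where $\mathcal W(y)=W_{\sgn(y)\kappa/2,\tau}(4\pi\abs y)$. The coefficients are bounded, because $f$ is bounded.

\subsection{The kernel in closed form}

Let $i^\kappa=e^{i\pi\kappa/2}$. For $x>0$ define
\begin{align*}
j_f(x)&=\frac{2\pi i^\kappa\sqrt x}{\sin2\pi\tau}\Big(\cos\pi(\tfrac\kappa2-\tau)\,J_{-2\tau}(4\pi\sqrt x)-\cos\pi(\tfrac\kappa2+\tau)\,J_{2\tau}(4\pi\sqrt x)\Big),\\
j_f(-x)&=\frac{4\pi i^\kappa\sqrt x\,K_{2\tau}(4\pi\sqrt x)}{\Gamma(\frac{1+\kappa}2+\tau)\,\Gamma(\frac{1+\kappa}2-\tau)},
\end{align*}
taking the limit if $2\tau\in\Z$. If $f$ comes from a holomorphic form, then $\tau=\frac{\kappa-1}2$, only $n>0$ occur, and $j_f(x)=2\pi i^\kappa\sqrt x\,J_{\kappa-1}(4\pi\sqrt x)$.

Write $z'=x'+iy'=-1/z$, and for real $\xi\neq0$ put $h_\xi(z)=e^{i\kappa\arg z'}\mathcal W(\xi y')e(\xi x')$. The following integral is familiar from the theory of Poincar\'e series; compare \cite{Fay}.

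\begin{lemma}\label{lem:explicit}
For $y>0$ and $\varphi\in C_c^\infty(\R_{>0})$,
\[
\int_\R h_\xi(x+iy)\,\widehat\varphi(x)\,dx=\int_0^\infty j_f(\xi t)\,\mathcal W(ty)\,\varphi(t)\,\frac{dt}t.
\]
\end{lemma}

\begin{proof}
By continuity in $\tau$ we may assume $2\tau\notin\Z$. With $\epsilon=\sgn\xi$ we have \cite[9.220]{GR}
\begin{equation}\label{eq:WM}
W_{\epsilon\kappa/2,\tau}=\sum_\pm\frac{\Gamma(\mp2\tau)}{\Gamma(\frac12\mp\tau-\frac{\epsilon\kappa}2)}\,M_{\epsilon\kappa/2,\pm\tau}.
\end{equation}
Put $s=\frac12+\tau$, $\alpha=s+\frac\kappa2$ and $\beta=s-\frac\kappa2$. For $\alpha,\beta>0$, Euler's integral for ${}_1F_1$ gives
\begin{align*}
\frac{M_{\epsilon\kappa/2,\tau}(4\pi\abs\xi y')\,e(\xi x')}{(4\pi\abs\xi y')^s}
&=\frac{\Gamma(2s)}{\Gamma(\alpha)\Gamma(\beta)}\int_0^1e\big(\xi\theta z'+\xi(1-\theta)\overline{z'}\big)\,\theta^{\alpha-1}(1-\theta)^{\beta-1}\,d\theta\\
&=\sum_{p,q\ge0}\frac{(\alpha)_p(\beta)_q}{(2s)_{p+q}}\,\frac{(2\pi i\xi z')^p(2\pi i\xi\overline{z'})^q}{p!\,q!}.
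\end{align*}
The series expansion holds for our parameters by analytic continuation, and converges uniformly in $x$ since $\abs{z'}\le1/y$. Let $G=y^sz^{-\alpha}\overline z^{\,-\beta}$. As $\partial_x^pz^{-\alpha}=(\alpha)_p(z')^pz^{-\alpha}$, the Leibniz rule turns the expansion into
\[
e^{i\kappa\arg z'}M_{\epsilon\kappa/2,\tau}(4\pi\abs\xi y')\,e(\xi x')=e^{i\pi\kappa}(4\pi\abs\xi)^s\sum_{m\ge0}\frac{(2\pi i\xi)^m}{m!\,(2s)_m}\,\partial_x^mG.
\]
By \cite[3.384.9]{GR}, the Fourier transform of $G$ in $x$ is $i^{-\kappa}\pi^st^{s-1}\mathcal W(ty)/\Gamma(\alpha)$ at $t>0$, if $\operatorname{Re}s>\frac12$. Tested against $C_c^\infty(\R_{>0})$, this extends analytically to all $s$. Since $\partial_x$ becomes multiplication by $2\pi it$, the upper sign in \eqref{eq:WM} contributes the kernel
\[
\frac{i^\kappa\,\Gamma(-2\tau)\,(4\pi^2\abs\xi t)^s}{\Gamma(\frac12-\tau-\frac{\epsilon\kappa}2)\Gamma(\alpha)}\sum_{m\ge0}\frac{(-4\pi^2\xi t)^m}{m!\,(2s)_m}
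=\frac{-2\pi^2i^\kappa\sqrt{\abs\xi t}\;B_{2\tau}(4\pi\sqrt{\abs\xi t})}{\sin(2\pi\tau)\,\Gamma(\frac12-\tau-\frac{\epsilon\kappa}2)\Gamma(\frac12+\tau+\frac\kappa2)},
\]
where $B=J$ if $\xi>0$ and $B=I$ if $\xi<0$. Add the same expression with $-\tau$ in place of $\tau$. The reflection formula and the identity $\pi(I_{-2\tau}-I_{2\tau})=2\sin(2\pi\tau)K_{2\tau}$ show that the sum is $j_f(\xi t)$.
\end{proof}

\subsection{The summation formula}

\begin{theorem}\label{thm:classical}
For $\Phi\in C_c^\infty(\R_{>0})$ we have
\[
\sum_{n\geq1}e\Big(\frac{an}b\Big)a_f(n)\Phi(n)=\sum_{n\ne0}e\Big(-\frac{\overline an}{b\delta}\Big)a_f(n;\bb)\int_0^\infty j_f\Big(\frac{nt}{\delta b^2}\Big)\Phi(t)\,\frac{dt}t.
\]
\end{theorem}

\begin{proof}
Since $\gamma(-\overline a/b+z'/b^2)=a/b+z$, the two Fourier expansions give
\[
\sum_{n\ne0}e\Big(\frac{an}b\Big)a_f(n)\mathcal W(ny)e(nx)=\sum_{n\ne0}e\Big(-\frac{\overline an}{b\delta}\Big)a_f(n;\bb)\,h_{n/(\delta b^2)}(z).
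\]
As $\mathcal W(y)\sim(4\pi y)^{\kappa/2}e^{-2\pi y}$ for $y\to+\infty$, we can fix $y$ so large that $\mathcal W(ty)\neq0$ on the support of $\Phi$. Put $\varphi(t)=\Phi(t)/\mathcal W(ty)$ and integrate against $\widehat\varphi(x)$. This may be done term by term, because $\widehat\varphi$ is a Schwartz function and the sums of absolute values grow at most polynomially in $x$. Fourier inversion on the left and Lemma \ref{lem:explicit} on the right give the result.
\end{proof}

\begin{rem}
The transform printed in \cite[Lemma 5.8]{AC} differs from ours in its normalisation. It omits a factor $\abs n/(\delta b^2)$, which arises on passing from $dt/t$ to $dt$, and some roots of unity and arguments of gamma functions differ. The constants above are those that belong to the stated definition of $f_\bb$.
\end{rem}

\end{document}
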